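\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}

\begin{document}

\centerline{\bf\Large Graphs with convex balls: a short proof of the}
\smallskip
\centerline{\bf\Large local-to-global characterization}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract}
In this paper, we give a short proof of a theorem of Chalopin, Chepoi, and
Giocanti (2023): all balls of a graph are convex exactly when this holds up to
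radius $3$ and the triangle-pentagon complex of the graph is simply connected.
We also prove the version of their theorem for universal covers. Instead of
building the universal cover sphere by sphere, we show that two local moves,
neither of which increases length, transform any walk into any shortest walk of
its homotopy class. These moves never push a walk out of a ball, and convexity
follows. The proof uses no earlier result on graphs with convex balls and no
finiteness assumption.
\par}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the passage from convexity of small balls to convexity of all
balls in a graph. For nonpositively curved geodesic spaces, such a passage is
provided by the Cartan--Hadamard theorem \cite{BH}. The study of graphs whose
balls are all convex (\emph{CB-graphs}) goes back to Soltan and Chepoi \cite{SC}
and to Farber and Jamison \cite{FJ}. Among these graphs are the $1$-skeletons of
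systolic complexes \cite{Ch,JS} and of weakly systolic complexes \cite{CO,Os}.

Local-to-global theorems for such classes are usually proved either with minimal
disk diagrams, as in \cite{Ch,CO}, or by constructing the universal cover one
sphere at a time, as in \cite{CCHO,JS,Os}. With the second method, Chalopin,
Chepoi, and Giocanti \cite[Theorem 4.1]{CCG} obtained a Cartan--Hadamard theorem
for the whole class of CB-graphs. Theirs is the only earlier proof that we know
of. It carries five properties through the induction, and one of them, the lifting
of pentagons, takes six cases. It also depends on a lemma about pairs of
intersecting pentagons, on a characterization of CB-graphs by the Interval
Neighborhood and Triangle-Pentagon conditions, and through the latter on the
characterization by isometric cycles from \cite{FJ,SC}.

In this paper, we prove the same theorem without these ingredients. We modify
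walks by two moves: a \emph{flip} exchanges two geodesics of length $2$, and a
\emph{cut} shortens a non-geodesic subwalk of length at most $3$. Two overlapping
cuts involve at most five edges, of which at most four remain after either cut.
Walks of length at most $4$ are controlled by balls of radius at most $3$, so two
cuts of the same walk can always be reconciled. This observation takes the place
of the analysis of pairs of pentagons. The remaining task is to reconcile two cuts
that are separated by flips. The steps of the proof are as follows:
\begin{itemize}
\item if the balls of radius less than $n$ are convex, then moves transform a walk
of length at most $n$ into any geodesic with the same ends
(Section~\ref{sec:metric});
\item if the balls of radius at most $3$ are convex, then moves transform a walk
of arbitrary length into any shortest walk homotopic to it
(Subsections~\ref{ss:taut} and~\ref{ss:PQ});
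\item in the universal cover, a move applied to a walk inside a ball yields a walk
inside that ball (Subsection~\ref{ss:cover}).
\end{itemize}

Several ideas are borrowed. The distance estimates in Lemma~\ref{lem:cross} and in
Case~2 of Claim~\ref{cl:prefix} are adapted from \cite[Section 3]{CCG}, and we
prove them in full. The use of length-preserving and length-reducing moves is
modeled on Tits' solution of the word problem in Coxeter groups \cite{Ti}; see
\cite{DDM} for rewriting systems of this kind. The comparison of overlapping cuts
is a critical pair argument in the sense of \cite{KB,Ne}. The induction in
Lemma~\ref{lem:taut} follows Garside's treatment of positive braids
\cite[Theorem H]{Ga}, which Dehornoy developed into the cube condition \cite{De}.
That lemma plays here the role that the Interval Neighborhood condition plays in
\cite{CCG}.

\section{Preliminaries}

\subsection{Graphs}
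Throughout, $G$ is a connected simple graph with distance $d$. Its degrees and
cliques may be infinite. The notation $u\sim v$ stands for $d(u,v)=1$, the
notation $u\simeq v$ for $d(u,v)\le 1$, and $B_r(v)=\{u: d(u,v)\le r\}$.
\emph{Triangles}, \emph{squares}, and \emph{pentagons} are induced cycles of
length $3$, $4$, and $5$.

A \emph{walk of length $n$} is a word $x_0x_1\dots x_n$ of vertices with
$x_{i-1}\sim x_i$ for all $i$. Its \emph{subwalks} are the words $x_i\dots x_j$,
and it is a \emph{geodesic} if $d(x_0,x_n)=n$. Greek letters denote walks, and
$\alpha x$ is the walk $\alpha$ followed by one more vertex $x$. A set of vertices
is \emph{convex} if it contains every geodesic whose ends it contains. Thus, if
two vertices $u,v$ of a convex set have a common neighbor outside the set, then
$u\simeq v$. In particular, convexity of the balls of radius $1$ excludes squares.

\subsection{Cell complexes and coverings}
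The \emph{triangle-pentagon complex} $X(G)$ is obtained by attaching a $2$-cell to
each triangle and each pentagon of $G$. Homotopies of walks are taken in $X(G)$
and fix the ends. We use two textbook facts, see \cite[Chapter 1]{Ha}. First, two
walks are homotopic exactly when they are related by insertions and deletions of
closed subwalks, each of which has the form $aba$ or runs once around a $2$-cell.
Second, let $\wt G$ be the $1$-skeleton of the universal cover of $X(G)$. A walk
of $G$ lifts uniquely to $\wt G$ once a lift of its first vertex is chosen, and
two walks of $\wt G$ with the same first vertex have the same last vertex exactly
when their projections are homotopic.

\subsection{Flips and cuts}
A \emph{move} is one of the following operations on a walk:
\begin{itemize}
\item a \emph{flip} replaces a geodesic subwalk $abc$ by a geodesic $ab'c$;
\item a \emph{cut} replaces a non-geodesic subwalk of length at most $3$ by a
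geodesic with the same ends.
\end{itemize}
In both cases the inserted subwalk is a geodesic of length at most $2$. Flips are
reversible, and cuts decrease the length. Two walks are \emph{equivalent}
(notation $\gamma\approx\gamma'$) if they are related by a sequence of flips. Such
a sequence \emph{fixes} a vertex of the walk if none of its flips changes the
letter in that position. Note that $\alpha\approx\alpha'$ implies
$\alpha x\approx\alpha'x$, but not conversely. A walk is \emph{reducible} if it
admits a cut, and \emph{taut} if no walk equivalent to it is reducible. Geodesics
are taut, and so are subwalks of taut walks.

\begin{lemma}\label{lem:homotopy}
If $G$ has no squares, then two walks are homotopic if and only if they are
related by a sequence of moves and inverse moves.
\end{lemma}

\begin{proof}
The two subwalks exchanged by a move form a closed walk of length at most $5$.
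Such a walk is null-homotopic by induction on its length: either it has length at
most $2$, or it bounds a $2$-cell, or it splits at a repeated vertex or along a
chord into two shorter closed walks. Conversely, one cut deletes a subwalk $aba$
or $abca$, and the cuts $abcdea\to aedea\to aea\to a$ delete a pentagon.
\end{proof}

\section{A metric lemma}\label{sec:metric}

In this section, we straighten walks whose length exceeds by at most one the
radius up to which balls are convex. The following lemma provides the induction
step.

\begin{lemma}\label{lem:cross}
Let $n\ge3$ and let the balls of $G$ of radius less than $n$ be convex. Consider a
walk $\gamma=x_0\dots x_n$ and a geodesic $y_0\dots y_m$ with $y_0=x_0$ and
$y_m=x_n$.
\begin{itemize}
\item[(a)] If $m=n$, then $d(y_1,x_{n-1})=n-2$ or $d(x_1,y_{n-1})=n-2$.
\item[(b)] If $m<n$, $n\ge4$, and all proper subwalks of $\gamma$ are geodesics,
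then $d(y_1,x_{n-1})=n-2$.
\end{itemize}
\end{lemma}

\begin{proof}
The distances in question are at least $n-2$ by the triangle inequality.

(a) The convexity of $B_{n-1}(x_n)$ and of $B_{n-1}(x_0)$ gives $x_1\simeq y_1$
and $x_{n-1}\simeq y_{n-1}$. Hence the ball $B_{n-2}(y_1)$ contains $x_{n-2}$ as
well as $y_{n-1}$. If it contains $x_{n-1}$, we are done. If not, its convexity
gives $x_{n-2}\simeq y_{n-1}$, and so $d(x_1,y_{n-1})\le n-2$.

(b) The ball $B_{n-2}(x_n)$ contains $y_1$ and $x_2$ but not $x_1$. Hence
$y_1x_0x_1x_2$ is not a geodesic, that is, $d(y_1,x_2)\le2$. As
$d(x_2,x_{n-2})=n-4$, the ball $B_{n-2}(y_1)$ contains both ends of the geodesic
$x_{n-2}x_{n-1}x_n$. Therefore it contains $x_{n-1}$.
\end{proof}

\begin{corollary}\label{cor:local}
Let the balls of $G$ of radius less than $n$ be convex. Then a walk $\gamma$ of
length at most $n$ can be transformed by moves into any geodesic $\eta$ with the
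same ends. In particular, if $\gamma$ is a geodesic, then $\gamma\approx\eta$.
\end{corollary}

\begin{proof}
We use induction on $n$ and write $\gamma=x_0\dots x_n$, $\eta=y_0\dots y_m$. If
$n\le3$ and $m\le2$, at most one move is needed. If a proper subwalk of $\gamma$
is not a geodesic, we shorten it by the induction hypothesis and then apply the
hypothesis to the resulting walk. Otherwise Lemma~\ref{lem:cross} applies. When
$m=n$ the roles of $\gamma$ and $\eta$ are symmetric, so in all cases we may
assume that $d(y_1,x_{n-1})=n-2$. By induction, we transform $x_0\dots x_{n-1}$
into a geodesic starting with $y_0y_1$. The walk now consists of $y_0$ followed by
a walk of length $n-1$ from $y_1$ to $y_m$, and by induction we transform the
latter into $y_1\dots y_m$.
\end{proof}

\section{The local-to-global characterization}\label{sec:main}

This section is devoted to the proof of the theorem of Chalopin, Chepoi, and
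Giocanti:

\begin{theorem}[{\cite[Theorem 4.1]{CCG}}]\label{thm:main}
The following two properties of a graph $G$ are equivalent:
\begin{itemize}
\item[(i)] all balls of $G$ are convex;
\item[(ii)] the balls of $G$ of radius at most $3$ are convex and $X(G)$ is simply
connected.
\end{itemize}
Moreover, whenever the balls of $G$ of radius at most $3$ are convex, all balls of
the $1$-skeleton $\wt G$ of the universal cover of $X(G)$ are convex.
\end{theorem}

If (i) holds, then Corollary~\ref{cor:local} transforms every closed walk into a
single vertex, and $X(G)$ is simply connected by Lemma~\ref{lem:homotopy}. This
proves (i)$\Rightarrow$(ii). The converse follows from the last assertion, because
$\wt G=G$ when $X(G)$ is simply connected. To prove the last assertion, \emph{we
assume from now on that the balls of $G$ of radius at most $3$ are convex}. Thus
$G$ has no squares, and the results of Section~\ref{sec:metric} hold for $n\le4$.

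\subsection{Taut walks}\label{ss:taut}
We first show that two equivalent taut walks can be brought within one flip of
each other while their last edges are kept in place.

\begin{lemma}\label{lem:taut}
Let $\alpha x\approx\alpha'x$ be taut walks of length at least $2$, and let $a,a'$
be the last vertices of $\alpha,\alpha'$. Then there is a walk $\zeta$ with
$\alpha\approx\zeta a$ and $\alpha'\approx\zeta a'$. Moreover, $a\simeq a'$.
\end{lemma}

\begin{proof}
The second assertion follows from the first: by tautness, the last vertex of
$\zeta$ is at distance $2$ from $x$, both $a$ and $a'$ are common neighbors of
these two vertices, and $G$ has no squares.

We prove the first assertion by induction on the length, the case of length $2$
being trivial. The assertion holds for $\alpha'=\alpha$, so it suffices to show
that it survives a flip of $\alpha'x$. This is clear for a flip inside $\alpha'$.
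Any other flip has the form $\beta a'x\to\beta a''x$, where $\alpha'=\beta a'$.
Suppose that $\alpha\approx\zeta a$ and $\beta a'\approx\zeta a'$, and let $z,b$
be the last vertices of $\zeta,\beta$. The induction hypothesis, applied to
$\zeta a'\approx\beta a'$, gives a walk $\xi$ with $\zeta\approx\xi z$ and
$\beta\approx\xi b$. Let $s$ be its last vertex. The walks $\xi zax$ and
$\xi ba''x$ are equivalent to the taut walk $\alpha x$, so $szax$ and $sba''x$ are
geodesics. By Lemma~\ref{lem:cross}(a), $b\sim a$ or $z\sim a''$. Accordingly,
\[
\alpha\approx\xi za\approx\xi ba\approx\beta a
\qquad\text{or}\qquad
\beta a''\approx\xi ba''\approx\xi za''\approx\zeta a''.
\]
Thus $\beta$ or $\zeta$ is the required walk for the pair $\alpha$, $\beta a''$.
\end{proof}

\subsection{Comparing cuts}\label{ss:PQ}
For two walks of length less than $n$, write $\delta\equiv_n\delta'$ if they are
related by a sequence of moves and inverse moves in which all walks have length
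less than $n$.

\begin{lemma}\label{lem:cuts}
Let $\gamma$ be a reducible walk of length $n$. All walks obtained from $\gamma$
by one cut lie in the same $\equiv_n$-class, which we denote by $c(\gamma)$.
Moreover, $c(\gamma)$ does not change if we
\begin{itemize}
\item[(C1)] replace a reducible subwalk of length at most $5$ by a reducible walk
with the same length and ends, or
\item[(C2)] perform flips that fix all vertices of some reducible subwalk.
\end{itemize}
\end{lemma}

\begin{proof}
Two cuts of subwalks with no common edge commute, so their results can be cut to
the same walk. If the two subwalks share an edge, then their union has length at
most $5$. Either cut turns this union into a walk of length at most $4$, and
Corollary~\ref{cor:local} transforms these two walks into the same geodesic. The
same argument proves (C1). In (C2), the flips commute with a cut of the fixed
subwalk.
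\end{proof}

The main step of the proof is property $(P_n)$ below. Property $(Q_n)$ serves to
carry the induction.

\begin{proposition}\label{prop:PQ}
The following properties hold for every $n$:
\begin{itemize}
\item[$(P_n)$] if $\gamma\approx\gamma'$ are reducible walks of length $n$, then
$c(\gamma)=c(\gamma')$;
\item[$(Q_n)$] a walk of length $n$ that is not taut can be made reducible by
flips fixing its last three vertices.
\end{itemize}
\end{proposition}

\begin{proof}
For $n\le3$, property $(P_n)$ follows from (C1), and $(Q_n)$ holds because a walk
that is not taut is not a geodesic, hence is already reducible. Let $n\ge4$ and
assume $(P_{n-1})$ and $(Q_{n-1})$. The first claim deals with the flips that fix
the last edge, and the second with the remaining flips.

\begin{claim}\label{cl:prefix}
Let $\alpha y$ be a reducible walk of length $n$ and let $\alpha'\approx\alpha$.
Then:
\begin{itemize}
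\item[(a)] $\alpha'y$ can be made reducible by flips fixing its last three
vertices;
\item[(b)] if $\alpha'y$ is reducible, then $c(\alpha'y)=c(\alpha y)$.
\end{itemize}
\end{claim}

\begin{proof}
There are two cases.

\medskip\noindent{\bf Case 1.} $\alpha$ is not taut.

\smallskip
By $(Q_{n-1})$, flips fixing the last three vertices turn $\alpha$ and $\alpha'$
into reducible walks $\alpha_1$ and $\alpha_1'$; we use no flips on a walk that is
already reducible. This proves (a). If $\alpha_1\ne\alpha$, then $\alpha$ is not
reducible, so the last four vertices of $\alpha y$ form a reducible subwalk, and
(C2) applies. Thus $c(\alpha y)=c(\alpha_1y)$ in any case, and likewise
$c(\alpha'y)=c(\alpha'_1y)$ if $\alpha'y$ is reducible. By $(P_{n-1})$, we have
$c(\alpha_1)=c(\alpha_1')$. Since $\delta\equiv_{n-1}\delta'$ implies
$\delta y\equiv_n\delta'y$, we get $c(\alpha_1y)=c(\alpha_1'y)$, which proves (b).

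\medskip\noindent{\bf Case 2.} $\alpha$ is taut.

\smallskip
Write $\alpha=\rho ax$ and $\alpha'=\rho'a'x$, and let $r,r'$ be the last vertices
of $\rho,\rho'$. Since $\alpha y$ is reducible and $\alpha$ is not, $d(r,y)\le2$
and $d(r,x)=2$.

First consider the special case where $\rho a\approx\rho'a'$, so that $a=a'$. Then
(a) is clear. If $\alpha'y$ is reducible, then also $d(r',y)\le2$.
Lemma~\ref{lem:taut} gives a walk $\xi$ with $\rho\approx\xi r$ and
$\rho'\approx\xi r'$. Using (C2), (C1), and (C2) in turn, we obtain (b):
\[
c(\rho axy)=c(\xi raxy)=c(\xi r'axy)=c(\rho'axy).
\]

In general, choose a neighbor $b$ of $r$ with $b\simeq y$; note that $b\ne x$. If
$b\sim x$, we flip $a$ to $b$, which by (C1) does not change $c(\alpha y)$. So we
may assume that either $a=b$ or $byx$ is a geodesic. Lemma~\ref{lem:taut} gives a
walk $\zeta$, with last vertex $z$, such that $\rho a\approx\zeta a$ and
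$\rho'a'\approx\zeta a'$. We assert that $d(z,y)\le2$. This is clear if $a=b$.
Otherwise, Lemma~\ref{lem:taut} applied to $\rho a\approx\zeta a$ gives
$z\simeq r$. Then $B_2(z)$ contains both ends of the geodesic $byx$, and so it
contains $y$.

Hence $zaxy$ and $za'xy$ are reducible. As $\rho'a'\approx\zeta a'$, this proves
(a). If $\alpha'y$ is reducible, then
\[
c(\alpha y)=c(\zeta axy)=c(\zeta a'xy)=c(\alpha'y),
\]
where the middle equality is (C1) and the other two are the special case.
\end{proof}

\begin{claim}\label{cl:last}
Let $\beta xy\to\beta x'y$ be a flip of a reducible walk of length $n$. Then there
is a walk $\alpha\approx\beta x'$ such that $\alpha y$ is reducible and
$c(\alpha y)=c(\beta xy)$.
\end{claim}

\begin{proof}
If $\beta$ is reducible, take $\alpha=\beta x'$ and use (C2). Otherwise, the last
five vertices of $\beta xy$ form a reducible walk $sraxy$, and in particular
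$d(s,y)\le3$. By (C1), it suffices to find a walk $\sigma\approx srax'$ such that
$\sigma y$ is reducible. If $srax'y$ is reducible, take $\sigma=srax'$. If not,
then its proper subwalks are geodesics, and Lemma~\ref{lem:cross}(b) gives a
neighbor $t$ of $s$ with $d(t,y)\le2$ and $d(t,x')=2$. Let $\sigma$ be a geodesic
from $s$ to $x'$ through $t$. Then $\sigma y$ is reducible, and
$\sigma\approx srax'$ by Corollary~\ref{cor:local}.
\end{proof}

Now fix a reducible walk $\gamma$ of length $n$, with last vertex $y$. Call a walk
$\alpha'y$ \emph{good} if, for some $\alpha\approx\alpha'$, the walk $\alpha y$ is
reducible and $c(\alpha y)=c(\gamma)$. Then $\gamma$ is good, and flips inside
$\alpha'$ preserve goodness. Consider a flip $\beta xy\to\beta x'y$ of a good
walk. By Claim~\ref{cl:prefix}, there is $\beta_1\approx\beta$ such that
$\beta_1xy$ is reducible and $c(\beta_1xy)=c(\gamma)$. By Claim~\ref{cl:last}, the
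walk $\beta_1x'y$ is good, and hence so is $\beta x'y$. Therefore every walk
equivalent to $\gamma$ is good. Since $\gamma$ was arbitrary, parts (a) and (b) of
Claim~\ref{cl:prefix} give $(Q_n)$ and $(P_n)$, respectively.
\end{proof}

Call a walk \emph{minimal} if no walk homotopic to it is shorter. By
Lemma~\ref{lem:homotopy}, minimal walks are taut.

\begin{corollary}\label{cor:global}
A walk $\gamma$ can be transformed by moves into any minimal walk $\eta$ homotopic
to it. In particular, homotopic minimal walks are equivalent.
\end{corollary}

\begin{proof}
We use induction on the length $n$ of $\gamma$. By Lemma~\ref{lem:homotopy}, a
sequence of moves and inverse moves leads from $\gamma$ to $\eta$. Choose one in
which the largest length $N$ of a walk is as small as possible. Suppose that
$N>n$. Then each maximal block of consecutive walks of length $N$ is entered by an
inverse cut, traversed by flips, and left by a cut. By $(P_N)$, each such block
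can be bypassed through shorter walks, contrary to the choice of $N$. Thus $N=n$.
So either the sequence consists of flips, or its first step other than a flip is a
cut. In the latter case, we apply the induction hypothesis to the result of this
cut.
\end{proof}

\subsection{Balls in the universal cover}\label{ss:cover}
We can now prove the last assertion of Theorem~\ref{thm:main}. The geodesics of
$\wt G$ are exactly the lifts of the minimal walks of $G$. By
Lemma~\ref{lem:homotopy}, each move lifts to $\wt G$, where it replaces a subwalk
by a walk with the same ends that projects to a geodesic of length at most $2$.
Let $\wt B$ be a ball of $\wt G$, with center $\wt v$ and radius $k\ge1$.

\begin{lemma}\label{lem:stay}
A lifted move transforms a walk contained in $\wt B$ into a walk contained in
$\wt B$.
\end{lemma}

\begin{proof}
Otherwise, some geodesic $axa'$ of $G$ has a lift $\wt a\,\wt x\,\wt a'$ with
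$\wt a,\wt a'\in\wt B$ and $\wt x\notin\wt B$. Then there are two geodesics of
length $k+1$ from $\wt v$ to $\wt x$ whose penultimate vertices are $\wt a$ and
$\wt a'$. Their projections are minimal and homotopic. Hence they are taut and, by
Corollary~\ref{cor:global}, equivalent. Lemma~\ref{lem:taut} gives $a\simeq a'$,
whereas $d(a,a')=2$.
\end{proof}

Let $\wt\eta$ be a geodesic of $\wt G$ with both ends in $\wt B$. Join these ends
by a walk $\wt\gamma$ inside $\wt B$, for instance through $\wt v$. By
Corollary~\ref{cor:global}, lifted moves transform $\wt\gamma$ into $\wt\eta$. By
Lemma~\ref{lem:stay}, $\wt\eta$ is contained in $\wt B$. Thus $\wt B$ is convex,
and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The proof gives slightly more than \cite[Theorem 4.1]{CCG}. The standing
assumption of \cite{CCG} that cliques are finite was never used. Also, in the
proof of the last assertion, convexity was applied only to geodesics of length $2$
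for balls of radius $1$ and $3$, and only to geodesics of length at most $3$ for
balls of radius $2$.
\end{remark}

\begin{remark}
Balls of radius $3$ enter that proof only through Lemma~\ref{lem:cuts}, and they
cannot be omitted. Let $G$ consist of two pentagons $abcde$ and $defgh$ sharing
the edge $de$, a graph also considered in \cite{CCG}. Then $X(G)$ is a disk and
$G$ has no squares. Up to symmetry, the balls of radius $2$ are the whole graph,
$\{a,b,c,d,e\}$, and $\{a,b,c,d,e,f\}$, all of which are convex. However, $B_3(b)$
contains the ends of the geodesic $fgh$ and not its middle vertex.
\end{remark}

\begin{thebibliography}{CCHO20}

\bibitem[BH99]{BH} M.~R. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[CCG23]{CCG} J. Chalopin, V. Chepoi, and U. Giocanti, \emph{Graphs with
convex balls}, Geom. Dedicata 217 (2023). Numbering refers to arXiv:2201.01599.

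\bibitem[CCHO20]{CCHO} J. Chalopin, V. Chepoi, H. Hirai, and D. Osajda,
\emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. 268
(2020), no.~1309.

\bibitem[Che00]{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in
Appl. Math. 24 (2000), 125--179.

\bibitem[CO15]{CO} V. Chepoi and D. Osajda, \emph{Dismantlability of weakly
systolic complexes and applications}, Trans. Amer. Math. Soc. 367 (2015),
1247--1272.

\bibitem[Deh11]{De} P. Dehornoy, \emph{The subword reversing method}, Internat. J.
Algebra Comput. 21 (2011), 71--118.

\bibitem[DDM09]{DDM} V. Diekert, A.~J. Duncan, and A. Miasnikov, \emph{Geodesic
rewriting systems and pregroups}, arXiv:0906.2223 (2009).

\bibitem[FJ87]{FJ} M. Farber and R.~E. Jamison, \emph{On local convexity in
graphs}, Discrete Math. 66 (1987), 231--247.

\bibitem[Gar69]{Ga} F.~A. Garside, \emph{The braid group and other groups}, Quart.
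J. Math. Oxford 20 (1969), 235--254.

\bibitem[Hat02]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem[J\'S06]{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial
nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 1--85.

\bibitem[KB70]{KB} D.~E. Knuth and P.~B. Bendix, \emph{Simple word problems in
universal algebras}, in: Computational Problems in Abstract Algebra, Pergamon,
1970, 263--297.

\bibitem[New42]{Ne} M.~H.~A. Newman, \emph{On theories with a combinatorial
definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem[Osa13]{Os} D. Osajda, \emph{A combinatorial non-positive curvature I:
weak systolicity}, arXiv:1305.4661 (2013).

\bibitem[SC83]{SC} V.~P. Soltan and V. Chepoi, \emph{Conditions for invariance of
set diameters under $d$-convexification in a graph}, Cybernetics 19 (1983),
750--756.

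\bibitem[Tit69]{Ti} J. Tits, \emph{Le probl\`eme des mots dans les groupes de
Coxeter}, in: Symposia Mathematica, Vol.~1, Academic Press, 1969, 175--185.

\end{thebibliography}

\end{document}
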